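\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newenvironment{subproof}{\begin{proof}[Subproof]}{\end{proof}}
\newcommand{\ca}[1]{\mathcal{#1}}

\title{Minor-Closed Graph Classes Transducible from Planar Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Which graph classes can be encoded in planar graphs by first-order transductions? We answer this question for all minor-closed classes that are closed under disjoint unions, that is, whose excluded minors are connected. Such a class is a transduction of planar graphs if and only if it contains none of four explicit classes: the near-planar graphs, the projective-planar graphs, and two classes of apex graphs assembled recursively from binary trees and from grids.

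The same four classes characterize, among all minor-closed classes, those which consist of congested shallow minors of planar graphs. As a consequence, transducibility from planar graphs can be decided in polynomial time from a list of connected excluded minors.
\end{abstract}

\section{Introduction}

First-order (FO) transductions order graph classes by their logical complexity, and a growing part of structural graph theory is devoted to charting this order, see~\cite{BNOS,Pil}. Informally, a transduction copies a graph a fixed number of times, colors the vertices arbitrarily, redefines adjacency by a fixed FO formula, and outputs an induced subgraph. A class $\ca C$ is \emph{transducible} from a class $\ca D$ if one transduction produces all graphs of $\ca C$ from graphs of~$\ca D$. Definitions are collected in Section~\ref{sec:prelim}.

Planar graphs are the most prominent test case. Hlin\v{e}n\'y and Jedelsk\'y~\cite{HJ25} asked what their transductions look like, and showed that, up to perturbations, they inherit a dense form of product structure. They deduced that 3D grids are not transducible from planar graphs, as did independently Gajarsk\'y, Pilipczuk and Pokr\'yvka~\cite{GPP}. Gajarsk\'y, G{\l}adkowski, Jedelsk\'y, Pilipczuk and Toru\'nczyk~\cite{GGJPT} reduced transducibility between sparse classes to congested shallow minors, and ruled out the graphs of tree-width~4 by means of weak coloring numbers. Their reduction was recast in terms of fan-crossing drawings in~\cite{HJ26}. On the positive side, every class of bounded path-width is transducible from planar graphs, by Braunfeld, Ne\v{s}et\v{r}il, Ossona de Mendez and Siebertz~\cite{BNOS}.

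These results provide necessary conditions and individual examples. The reformulations by shallow minors and by drawings are exact, but they do not tell which classes have such models or drawings. What one would like is an analogue of Kuratowski's theorem: a short list of classes whose presence is the only reason for non-transducibility.

\subsection{Our results}

We give such a list for minor-closed classes. Besides the class $\ca N$ of \emph{near-planar} graphs (planar graphs with one added edge) and the class $\ca P$ of projective-planar graphs, it contains two classes $\ca X$ and $\ca Y$ of \emph{apex towers} (Definition~\ref{def:towers}). A tower is a planar graph built by repeatedly hanging copies of one piece on the ports of that piece, and the apex is adjacent to the tips of the tower. For $\ca X$ the piece is a binary tree with a vertex adjacent to its leaves. For $\ca Y$ it is a grid with a path of length two joining its top side to its bottom side.

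\begin{itemize}
\item (Theorem~\ref{thm:main}) A minor-closed class that is closed under disjoint unions is transducible from planar graphs if and only if it contains none of the classes $\ca N$, $\ca P$, $\ca X$, $\ca Y$.
\end{itemize}
Closure under disjoint unions only serves to neutralize a bounded number of exceptional vertices. The underlying combinatorial statement does not need it:
\begin{itemize}
\item (Theorems~\ref{thm:upper} and~\ref{thm:lower}) A minor-closed class consists of minors of bounded depth and bounded congestion of planar graphs if and only if it contains none of $\ca N$, $\ca P$, $\ca X$, $\ca Y$.
\end{itemize}
The main work lies in showing that the list is complete. Two consequences are the following.
\begin{enumerate}[label=\Roman*.]
\item (Corollary~\ref{cor:decide}) Given the excluded minors of a class, all connected, one can decide in polynomial time whether the class is transducible from planar graphs.
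\item (Corollary~\ref{cor:k3t}) The $K_{3,t}$-minor-free graphs are transducible from planar graphs if and only if $t\le4$.
\end{enumerate}

\subsection{Proof outline}

Suppose that a class omits a graph from each of the four classes. By a structure theorem of Morelle, Protopapas, Thilikos and Wiederrecht~\cite{MPTW}, its graphs are glued in a tree-like way from planar graphs with vortices. Modelling them in a planar graph with bounded congestion is then not the main problem. The problem is the depth: a vertex $z$ may have neighbors in very many of the parts, and all of them must stay close to one face.

We measure the neighborhood of $z$ by the heights of the towers whose tips lie in it, and we use induction on this \emph{rank}. Parts of lower rank may be placed at a bounded distance from the face of $z$. Parts of full rank can be nested to any depth, so they have to be placed exactly on this face. There are two ways in which this can fail.
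\begin{itemize}
\item The parts of full rank branch like a large binary tree under a second vertex with many neighbors. This adds a level to a tower of the first kind.
\item The parts of full rank lie along a face of a highly connected planar part, and some edge jumps over many of them. This adds a level to a tower of the second kind.
\end{itemize}
Our core technical statement, Lemma~\ref{lem:core}, says that in a highly connected graph the second failure is the only one. For the converse, we inflate the vertices of $K_5$ to grids of very different sizes and route its edges at random.

Several ideas have precedents. Towers of the first kind are relatives of the graphs used for weak coloring numbers in~\cite{GKRSS,HLMR}, and our treatment of them resembles the induction on rich models of Hodor, La, Micek and Rambaud~\cite{HLMR}. Cutting a path decomposition into windows is a simple case of the factorization technique of~\cite{BP}, and Lemma~\ref{lem:fans} is a variant of the path-width result of~\cite{BNOS}. Random routing follows Leighton's method for crossing numbers~\cite{Lei}.

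\subsection{Paper structure}

Section~\ref{sec:prelim} contains the definitions and the cited tools. Section~\ref{sec:core} proves Lemma~\ref{lem:core}, and Section~\ref{sec:upper} derives that the list is complete. Section~\ref{sec:lower} shows that the four classes are obstructions, and concludes with the main theorem and its corollaries. Section~\ref{sec:concl} states open problems.

\section{Preliminaries}\label{sec:prelim}

\subsection{Graphs and decompositions}

Graphs are finite and simple, and we identify a vertex set with the subgraph it induces. We write $N(U)$ for the set of vertices outside $U$ with a neighbor in $U$, and $N_L(U)=N(U)\cap L$. A \emph{branch} of $G$ is a nonempty connected set whose complement is nonempty and connected. A \emph{model} of $H$ in $G$ is a family of disjoint connected \emph{model sets} witnessing that $H$ is a minor of $G$. If $G$ is connected, every model extends to one covering~$V(G)$.

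A \emph{separation} is a pair $(A,B)$ with $A\cup B=V(G)$ and no edge between $A\setminus B$ and $B\setminus A$. Its \emph{order} is $|A\cap B|$. A set is \emph{$(q,k)$-unbreakable} if every separation of order at most $k$ has a side containing at most $q$ of its vertices. A graph is unbreakable if its vertex set is.

We use tangles as in~\cite{GM10}: a tangle of order $\theta$ declares one side of each separation of order less than $\theta$ to be \emph{small}, so that no three small sides cover the graph. A set $Z$ is \emph{free} if it is not contained in the small side of a separation of order less than~$|Z|$.

The \emph{adhesion sets} of a tree or path decomposition are the intersections of adjacent bags, and its \emph{adhesion} is their maximum size. In a rooted tree decomposition, the \emph{territory} of a node is the set of vertices occurring only in the bags of this node and its descendants.

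\subsection{Transductions and maps}

We use transductions as defined in~\cite{BNOS,HJ25}, and only through Theorem~\ref{thm:trans} below.

\begin{definition}[Map]\label{def:map}
A \emph{$\kappa$-map} of a graph $G$ consists of a planar graph $F$, the \emph{host}, and nonempty sets $\eta(v)\subseteq V(F)$ for $v\in V(G)$, such that
\begin{enumerate}[label=\alph*),itemsep=0pt]
\item every $\eta(v)$ induces a connected graph of diameter at most $\kappa$,
\item $\eta(u)\cap\eta(v)\neq\emptyset$ for every edge $uv$, and
\item the \emph{bag} $\{v: x\in\eta(v)\}$ of every $x\in V(F)$ has size at most~$\kappa$.
\end{enumerate}
A class is \emph{mappable} if, for some $\kappa$, all of its graphs have $\kappa$-maps.
\end{definition}

After subdividing the edges of the host, one sees that a class is mappable exactly if it consists of minors of bounded depth and congestion of planar graphs.

\begin{theorem}[Gajarsk\'y et al.~\cite{GGJPT}]\label{thm:trans}
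Every mappable class is transducible from planar graphs. Conversely, if a class without $K_{t,t}$ subgraphs (for some $t$) is transducible from planar graphs, then there is $\kappa$ such that each of its graphs has a $\kappa$-map after deleting at most $\kappa$ vertices.
\end{theorem}

In~\cite{GGJPT} the host has an additional universal vertex. We delete the vertices whose sets contain~it.

A map is \emph{anchored} if the host has a distinguished vertex $\omega$, the \emph{anchor}, whose bag is empty. The neighbors of $\omega$ and their bags are \emph{outer}. To \emph{join} two anchored hosts at outer vertices $x$ and $y$, we identify the anchors and add the edge $xy$. The result is planar, since it arises by gluing the hosts to two edges of a triangle.

\subsection{Pieces and towers}

\begin{definition}\label{def:towers}
A \emph{piece} is a connected graph with a \emph{head} vertex and a set of \emph{ports}.
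\begin{itemize}[itemsep=0pt]
\item The piece $X_n$ is the complete binary tree of height $n$ together with a head adjacent to all leaves. Its ports are the leaves.
\item The piece $Y_n$ is the grid with rows $0,\ldots,2n$ and columns $-n,\ldots,n$, together with a head adjacent to $(0,0)$ and $(2n,0)$. Row $0$ is the \emph{top row}, and the ports are its vertices other than $(0,0)$.
\end{itemize}
The \emph{tower} of height $0$ over a piece $B$ is one vertex, which is both its head and its \emph{tip}. The tower of height $i+1$ consists of $B$ and, for every port, a new tower of height $i$ whose head is made adjacent to that port. Its head is that of $B$, and its tips are those of the smaller towers.

Let $\widehat X_n$ and $\widehat Y_n$ be the towers of height $n$ over $X_n$ and $Y_n$, each with one more vertex adjacent to all tips. We set $\ca X=\{\widehat X_n:n\ge1\}$ and $\ca Y=\{\widehat Y_n:n\ge1\}$.
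\end{definition}

Towers over $X_n$ and $Y_n$ are planar. The graphs $\widehat X_n$ and $\widehat Y_n$ are minors of $\widehat X_{n+1}$ and $\widehat Y_{n+1}$, respectively.

\subsection{Tools from graph minors}

\begin{theorem}[Cygan et al.~\cite{Cyg}]\label{thm:unbr}
For every $k$ there is $q$ such that every graph has a tree decomposition of adhesion at most $k$ whose bags are $(q,k)$-unbreakable.
\end{theorem}

Suppose that each vertex carries a subset of a fixed finite set of colors. A \emph{colorful minor} is obtained by deleting vertices, edges or colors, and by contracting edges, where the new vertex gets the colors of both ends.

\begin{theorem}[Protopapas, Thilikos and Wiederrecht~\cite{PTW}]\label{thm:wqo}
For every finite set of colors, the colorful minor relation is a well-quasi-order.
\end{theorem}

\begin{theorem}[Marx, Seymour and Wollan~\cite{MSW}]\label{thm:msw}
For every $g$ there is $\theta$ such that, if $Z$ is a free set of size $g$ in a tangle of order at least $\theta$, then there is a model of the $g\times g$ grid in which every model set of the top row contains a vertex of~$Z$.
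\end{theorem}

A \emph{rendition} of $G$ in the sphere consists of closed discs with disjoint interiors, called \emph{cells}, and of edge-disjoint subgraphs $G_c$, one for each cell $c$, whose union is $G$. Some vertices, the \emph{nodes}, are drawn as distinct points on cell boundaries, and cells meet only in nodes. The nodes in $G_c$ are those drawn on $c$, and every other vertex lies in just one $G_c$. A cell with at most three nodes is \emph{ordinary}, and the other cells are \emph{vortices}. A \emph{linear decomposition} of a vortex with nodes $v_1,\ldots,v_m$, in their order on the boundary, is a path decomposition $D_1,\ldots,D_m$ of $G_c$ with $v_i\in D_i$. We may start it at any node if we add one adhesion set to all bags.

\begin{theorem}[Morelle, Protopapas, Thilikos and Wiederrecht~\cite{MPTW}]\label{thm:pinched}
For every $J\in\ca N$ and $P\in\ca P$ there are $d$ and $\theta$ with the following property. If $G$ is $\{J,P\}$-minor-free and has a tangle of order at least $\theta$, then $G$ has a rendition in the sphere with at most $d$ vortices, each with a linear decomposition of adhesion at most $d$, such that every ordinary cell and every bag of a vortex is a small side of the tangle.
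\end{theorem}

This is the local structure theorem of~\cite[Section~4]{MPTW}, in its variant for the sphere. No apex vertices are deleted. It is phrased there for a large wall and for vortices of bounded depth. The form above is the usual translation: choose the wall in the tangle~\cite{GM10}, and pass from depth to linear decompositions~\cite{GM9}.

\section{Maps of unbreakable graphs}\label{sec:core}

We start with two lemmas on a path decomposition $D_1,\ldots,D_m$. Cut its index set greedily from the left into \emph{windows}. Each window is the longest interval, starting at the current index, whose bags have a common vertex; it is a single index if the current bag is empty. A vertex occurs in at most two windows, since otherwise the middle one could be prolonged.

\begin{lemma}\label{lem:fans}
For every $b$ there is $\kappa$ such that every graph with a path decomposition $D_1,\ldots,D_m$ with bags of size at most $b$ has a $\kappa$-map with the following properties. The host is outerplanar and has distinct vertices $x_0,x_1,\ldots,x_m$ in this order on the outer face. All host vertices are within distance $b+1$ of $x_0$. The bag of $x_0$ contains $D_1\cup D_m$, and the bag of $x_i$ contains $D_i$ for $i\ge1$.
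\end{lemma}
\begin{proof}
For $b=0$ take a star centered at $x_0$. For $b>0$ and a window $W$, let $S_W$ be the union of its first and last bags. After deleting $S_W$, the bags of $W$ have size less than $b$. Apply induction to them, let $x_0^W$ be the resulting center, and add $S_W$ to all bags of the resulting host. Now join the centers of consecutive windows by edges, and add a vertex $x_0$ with bag $D_1\cup D_m$ adjacent to all centers.

The new host is outerplanar with the required order. A vertex occurring in two windows belongs to $S_W$ for both of them, so its set is connected and has bounded diameter.
\end{proof}

\begin{lemma}\label{lem:forest}
For all $d,b,q$ there is $s$ with the following property. Let $\Lambda$ have a path decomposition of adhesion at most $d$ with bags of size at most $b$, and let $A\subseteq V(\Lambda)$. Assume that every $U\subseteq V(\Lambda)\setminus A$ with $|N(U)|\le d(d+2)$ has at most $q$ vertices. Then the union of the components meeting $A$ can be partitioned into connected sets of size at most $s$, each containing exactly one vertex of~$A$.
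\end{lemma}
\begin{proof}
It is enough to have at least one vertex of $A$ in each set, since the sets can then be split. The components missing $A$ have at most $q$ vertices in total. We use induction on $d$. For $d=0$ every component lies in a bag.

Let $d>0$. For a window $W$, let $S_W$ consist of the two adhesion sets at its ends and, if $W$ has more than one index, of a vertex common to all its bags. The other vertices in the bags of $W$ induce a graph of adhesion at most $d-1$, all of whose neighbors are in $S_W$. Since $|S_W|\le2d+1$ and $d(d+2)-(2d+1)=(d-1)(d+1)$, induction applies to this graph. Take the resulting sets for all windows, and a singleton for each vertex of $A$ lying in some $S_W$. Call their vertices \emph{covered}. Every window has at most $q+2d+1$ uncovered vertices.

Let $x$ be uncovered and in a component meeting $A$. Consider the stretch of windows at distance at most $q+3$ from a window containing $x$. Let $C$ be the component of $x$ in the graph induced by the uncovered vertices that occur only in this stretch. The size of $C$ is bounded. Suppose that $C$ has no covered neighbor. Then $N(C)$ lies in the two adhesion sets bounding the stretch, and so $|C|\le q$. As each vertex occurs in at most two windows, $C\cup N(C)$ does not reach these adhesion sets. Thus $N(C)=\emptyset$, contrary to the choice of~$x$.

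Hence every such $x$ is at a bounded distance from a covered vertex. Add these vertices to the sets by breadth-first search. Each set gains vertices from boundedly many windows only.
\end{proof}

The next lemma is the core of the paper. It is essential that $k_0$ does not depend on~$q$.

\begin{lemma}\label{lem:core}
For all $J\in\ca N$, $P\in\ca P$ and $n$ there is $k_0$ such that for every $q$ there is $\kappa$ with the following property. Let $\Gamma$ be a $(q,k_0)$-unbreakable $\{J,P\}$-minor-free graph, let $o$ be a vertex such that $\Gamma-o$ is connected, and let some neighbors of $o$ be \emph{marked}. Then $\Gamma-o$ has one of the following:
\begin{enumerate}[label=(\alph*),itemsep=0pt]
\item a model of $Y_n$ in which every model set of the top row contains a marked vertex;
\item an anchored $\kappa$-map in which every marked vertex lies in an outer bag, and every neighbor of $o$ lies in a bag within distance $\kappa$ of the anchor.
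\end{enumerate}
\end{lemma}
\begin{proof}
Call a number \emph{fixed} if it is bounded in terms of $J,P,n$, and \emph{bounded} if it may also depend on $q$. Let $g=8n+16$, and let $\theta>g$ satisfy Theorem~\ref{thm:msw}. We apply unbreakability only to separations of fixed order, and we choose $k_0$ larger than all these orders.

If $|V(\Gamma)|\le3q$, one outer bag suffices. Otherwise the sides with at most $q$ vertices are the small sides of a tangle. Theorem~\ref{thm:pinched} gives a rendition with a fixed number of vortices of fixed adhesion, in which ordinary cells and bags of vortices have at most $q$ vertices. If $o$ lies in an ordinary cell and is not a node, we treat that cell as a vortex.

\smallskip\emph{Simplifying the cells.}
For every ordinary cell $c$ and every set $S$ of its nodes, consider the components of $G_c$ minus its nodes whose neighborhood is exactly $S$. Keep one of them, containing a marked vertex if possible, and delete the others. Contract the kept one to a vertex, marked if the component contained a marked vertex. The rest of the cell can now be drawn in it without crossings.

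A separation of the new graph lifts to one of at most three times its order, by replacing contracted vertices in the separator with their neighbors. A model as in (a) lifts to the old graph. So does a map as in (b), by replacing each contracted vertex with the at most $q$ vertices it stands for. We may thus assume that $\Gamma$ is the union of a plane graph and the vortices. Let $G_0$ be this plane graph with $o$ deleted.

\smallskip\emph{The special vortex.}
If $o$ is a node, regard $o$ with its edges outside the vortices as one more vortex, drawn in a thin neighborhood of these edges. All vortices containing $o$ lie in one face of $G_0$. Shrink every vortex lying in this face slightly. In it, replace each node $w\ne o$ by a private copy of $w$, called a \emph{terminal}, and join the terminal to $w$ by a new edge, called a \emph{leg}. Delete $o$. Since the face is connected, the shrunken discs can be merged into one disc $\Delta$ by bands which avoid $G_0$ and the legs. Interleaving their linear decompositions gives a linear decomposition of $\Delta$ with respect to the terminals. It has fixed adhesion and bounded bags, wherever we start it.

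Contracting the legs, which form stars of fixed size, turns the resulting graph back into $\Gamma-o$. Hence there is a bounded $q'\ge1$ such that every separation of fixed order of the resulting graph has a side with at most $q'$ vertices. Every neighbor of $o$, or a copy of it, lies in $\Delta$. Copies of marked vertices count as marked.

The graph $G_0$ will serve as its own host. A vortex other than $\Delta$ is mapped by Lemma~\ref{lem:fans}: we draw the outerplanar host in its disc and join $x_i$ to the $i$-th node. It remains to deal with $\Delta$. If the number of terminals is bounded, then so is the number of vertices in $\Delta$. In that case we put them all into one outer bag drawn in $\Delta$ and joined to the ends of the legs.

Let $Q=4q'\theta$. We may now assume that the terminals are partitioned into more than $3Q$ cyclic intervals, called \emph{blocks}, each with between $q'+1$ and $2q'+1$ terminals.

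\begin{claim}\label{clm:main}
For every $X\subseteq V(G_0)$ with $|X|<\theta$, exactly one component $W_X$ of $G_0-X$ receives a leg from every block.
\end{claim}
\begin{subproof}
First, any two blocks are joined by their legs and a path in $G_0-X$. Otherwise, by planarity, there is a simple closed curve that crosses $\Delta$ once, separates the two blocks, and meets $G_0$ and the legs only in $X$. By taking shortcuts, we may assume that it crosses every vortex at most once. Then $X$ together with two adhesion sets of each crossed vortex is a separator of fixed order with more than $q'$ vertices on each side, a contradiction.

Paths joining two interlaced pairs of blocks must intersect. Thus, for four blocks in cyclic order, the two diagonal paths lie in one component. Any further block is joined to one of the four by a path intersecting one of the diagonals. Two components receiving legs from all blocks would intersect for the same reason.
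\end{subproof}

Let $G_1=W_\emptyset$, and note that $W_X\subseteq G_1$. A terminal is a \emph{foot} if its leg ends in $G_1$. There are more than $3Q$ feet.

At most $Q$ feet have legs ending outside $W_X$. Indeed, a maximal interval of terminals with no leg to $W_X$ has at most $4q'$ members. Distinct such intervals lie in distinct faces of the drawing formed by $W_X$, its legs and $\Delta$. If such an interval contains a foot, then its face contains a vertex of $X$, because $G_1$ is connected.

Consequently $G_1$ has a tangle of order $\theta$, in which the small side of $(A,B)$ is the one avoiding $W_{A\cap B}$. Every small side contains the ends of the legs of at most $Q$ feet.

\smallskip\emph{The rim.}
Let $f$ be the face of $G_1$ containing $\Delta$. Only one face of $G_0$ inside $f$ is incident with $G_1$, and $\Delta$ lies in it. Hence no other vortex inside $f$ has a node in $G_1$. Let the \emph{rim} $\Lambda$ consist of everything drawn in $f$ except for the legs of the feet, with all other legs contracted. The rim is attached to the rest of the graph only by the legs of the feet.

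Number the feet $1,\ldots,m$ cyclically, and let $w_i\in V(G_1)$ be the end of the leg of $i$. Merge the bags of the terminals from foot $i$ up to, but not including, the next foot, and add everything drawn in $f$ between the two legs. This gives a path decomposition $D_1,\ldots,D_m$ of $\Lambda$ of fixed adhesion, with $i\in D_i$.

A set of non-feet of $\Lambda$ with a fixed number of neighbors has at most $q'$ vertices, because the other side of the corresponding separation contains all feet. In particular, the bags $D_i$ have size at most some bounded $b$. Every component of $\Lambda$ contains a foot, as $\Gamma-o$ is connected. By Lemma~\ref{lem:forest}, the rim is partitioned into connected sets $T_1,\ldots,T_m$ of bounded size with $i\in T_i$. Call the position $i$ \emph{loaded} if $T_i$ contains a marked vertex.

\begin{claim}\label{clm:chord}
If $T_i$ is adjacent to $T_j$ and both open cyclic intervals between $i$ and $j$ contain more than $Q$ loaded positions, then (a) holds.
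\end{claim}
\begin{subproof}
We first choose a free set $Z$ of $g$ vertices $w_l$ with $l$ loaded, taking $g/2$ of the positions $l$ from each interval. We do this one vertex at a time. Suppose that the current free set $Z$ cannot be extended from a given interval. Then each candidate $w_l$ lies, together with $Z$, in the small side of a separation of order at most $|Z|$. By submodularity and freeness of $Z$, the union of these sides is again such a side. It contains the ends of more than $Q$ legs of feet, which is impossible.

Take the grid model of Theorem~\ref{thm:msw} in $G_1$ and extend it to cover $G_1$. Contract the model sets, contract $\Delta$ to a point $p$, and keep the $g$ chosen legs. We obtain a drawing of the grid with $p$ adjacent to its top row. This graph is a subdivision of a 3-connected graph, so its drawing is unique. In particular, the legs leave $p$ in the order of the columns $1,\ldots,g$.

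The legs of $i$ and $j$ leave $p$ in two opposite angles. One of them, say that of $i$, lies between columns $s$ and $s+1$ with $g/4\le s\le3g/4$. The face at this angle is a triangle. Hence $w_i$ belongs to the model set of a top vertex $y$ in one of these two columns. Likewise, $w_j$ belongs to the model set of a top vertex at least $g/2-1$ columns away from $y$, or of a vertex on one of the other three sides of the grid.

Consider the $(2n+1)\times(2n+1)$ subgrid whose top row is centered at $y$. The rest of the grid is connected, contains $w_j$, and is adjacent to the middle of the bottom row of the subgrid. Let it be the head. Finally, add every $T_l$ to the model set containing $w_l$ and contract its leg. This makes the head adjacent to $y$ and puts a marked vertex into every top model set.
\end{subproof}

\emph{Drawing the rim.}
Assume that (a) fails. Let $I_i\ni i$ be the interval of indices of the bags meeting $T_i$. Every index lies in at most $b$ of these intervals. We construct cyclic intervals $A_i\ni i$ such that every index lies in at most $2b$ of them, each of them contains boundedly many loaded positions, and $A_i\cap A_j\ne\emptyset$ whenever $T_i$ and $T_j$ are adjacent.

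If there are at most $10Q$ loaded positions, let $A_i=I_i$. Otherwise, let $\mu$ be the median loaded position. Let $B_i$ be the cyclic interval of positions reachable from $i$, in either direction, with at most $Q$ loaded positions strictly in between. If $\mu\in I_i$, put $A_i=B_i$. If not, let $A_i$ be the largest interval containing $i$ within $I_i\cap B_i$.

Let $T_i$ and $T_j$ be adjacent, where $i<j$. Then $I_i$ and $I_j$ meet at some index in $[i,j]$. If $(i,j)$ has at most $Q$ loaded positions, this index lies in $A_i\cap A_j$. If not, then by Claim~\ref{clm:chord} the complementary interval has at most $Q$ of them, so $\mu\in[i,j]\subseteq I_i\cup I_j$. Say $\mu\in I_i$; then $j\in B_i=A_i$. Thus the intervals $A_i$ are as required.

Put $T_i$ into the bags indexed by $A_i$. Cut the cyclic sequence of bags into segments, before position $1$ and before every loaded position. Each segment is a path decomposition, and we apply Lemma~\ref{lem:fans} to it. Draw the resulting hosts in $f$ in their cyclic order around the anchor, and join each $x_i$ to $w_i$. Make the centers of the segments adjacent to the anchor, and join consecutive centers by edges.

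A vertex of the rim occurs in boundedly many consecutive segments. If it occurs in more than one, it lies in the bags of all their centers. So its set is connected and has bounded diameter. A marked vertex lies in the first bag of a segment, and hence in an outer bag. All vertices $x_i$ are at a bounded distance from the anchor. Identifying each foot $i$ with $w_i$ in the bags, we obtain~(b).
\end{proof}

\section{Transducing classes that omit the obstructions}\label{sec:upper}

Throughout this section we fix $J\in\ca N$, $P\in\ca P$ and $n$. Enlarging $J$ and $P$, we may assume that they have minimum degree at least two. Let $k_0$ be given by Lemma~\ref{lem:core} for the piece $Y_{2n+2}$. We first refine Theorem~\ref{thm:unbr}.

\begin{lemma}\label{lem:dec}
For every $k$ there is $q$ such that every connected graph $L$ with a \emph{start vertex} $r$ has a rooted tree decomposition with $r$ in the root bag and with $(q,k)$-unbreakable bags, in which the following holds. The territory $L_u$ of every non-root node $u$ is a branch of $L$, and the adhesion set between $u$ and its parent is $N(L_u)$ and has size at most~$k$.
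\end{lemma}
\begin{proof}
Take a decomposition from Theorem~\ref{thm:unbr} and call its bags \emph{old}. If $\beta$ is an old bag and $C$ is a component of $L-\beta$, then $|N(C)|\le k$, and some old bag contains $N(C)$ and meets~$C$.

We build the new decomposition from the root. Let $U$ be the current territory and let $\beta$ be an old bag containing $N(U)$ and meeting $U$. At the root, $U=V(L)$ and $r\in\beta$; later $U$ is a branch avoiding $r$. For a component $C$ of $U-\beta$, let $\bar C$ be the complement of the component of $L-C$ that contains $r$. Then $\bar C\subseteq U$ is a branch, and only its vertices in $C$ have neighbors outside $\bar C$. In particular, $N(\bar C)\subseteq N(C)$.

Suppose that $\bar C=U$ for some $C$. Replace $\beta$ by an old bag that contains $N(C)$ and meets $C$. A component with the same defect for the new bag is a proper subset of $C$, as both contain all vertices of $U$ with neighbors outside $U$. We may therefore assume that $\bar C\neq U$ for all~$C$.

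If a component $C'\neq C$ meets $\bar C$, then $\bar C'\subseteq\bar C$. If neither of $C,C'$ meets the enlargement of the other, then $\bar C$ and $\bar C'$ are disjoint and non-adjacent. Let the maximal sets $\bar C$ be the territories of the children, and let the new bag consist of $N(U)$ and the rest of $U$. This bag is a subset of~$\beta$.
\end{proof}

A \emph{trunk} of a rooted decomposition is a subtree containing the root. The next lemma maps a trunk with few leaves.

\begin{lemma}\label{lem:trunk}
For all $\delta,\ell\ge1$ there is $\kappa$ with the following property. Let $H$ be a $\{J,P\}$-minor-free graph consisting of a connected set $L$ and two adjacent vertices $a,o$. Decompose $L$ by Lemma~\ref{lem:dec} with $k=\delta k_0$ and with a start vertex adjacent to $a$. Let $Z$ be the union of the bags of a trunk which has at most $\ell$ leaves and whose territories are all adjacent to~$a$.

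Let some connected subsets of $L$, each adjacent to $o$, be \emph{marked}. Assume that $H-o$ has no model of $Y_{2n+2}$ in which every top model set includes a marked set. Call a set \emph{firm} if it includes a marked set with at most $\delta$ neighbors in $L$. Then $H[Z\cup\{a\}]$ has an anchored $\kappa$-map such that:
\begin{enumerate}[label=(\roman*),itemsep=0pt]
\item the vertex $a$ lies in an outer bag;
\item for every component $C$ of $L-Z$, the set $N(C)\setminus\{o\}$ lies in the bag of a host vertex $x_C$, which is outer if $C$ is firm;
\item every vertex of $Z$ adjacent to $o$ lies in a bag within distance $\kappa$ of the anchor, and $x_C$ is within this distance whenever $C$ is adjacent to~$o$.
\end{enumerate}
\end{lemma}
\begin{proof}
Fix a node $u$ of the trunk, with bag $\beta$. Every component $C$ of $L-\beta$ has at most $k$ neighbors in $L$. We shrink these components in three steps.

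First, in every firm component, contract one marked set with at most $\delta$ neighbors in $L$ to a marked vertex. A separation of the contracted copy of $L$ lifts to a separation of $L$ of at most $\delta$ times its order. So $\beta$ remains $(q,k_0)$-unbreakable.

Second, define the \emph{type} of a component $C$. For all disjoint $A,B\subseteq N_L(C)$, it records the least number of vertices of $C$ meeting all paths in $C$ from a neighbor of $A$ to a neighbor of $B$, capped at $k+1$. Color the vertices of $C$ by their neighbors in $N_L(C)$. There are finitely many types, and their entries do not increase in colorful minors. By Theorem~\ref{thm:wqo}, $C$ has a connected colorful minor of bounded size and of the same type. Extend its model to cover $C$, and contract the model sets. By monotonicity the type is still the same. We call the result a \emph{gadget}; the vertex containing the marked vertex, if any, is marked.

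Third, call components \emph{twins} if they have the same neighborhood in $H$ and are both firm or both not firm. In each class of twins, delete all but at most $k+1$ of the gadgets. Let $\Gamma$ be the resulting minor of~$H$.

\begin{claim}
The graph $\Gamma$ is $(q^*,k_0)$-unbreakable, where $q^*$ depends only on $k$.
\end{claim}
\begin{subproof}
Consider a separation of $\Gamma-\{a,o\}$ of order at most $k_0$. It lifts to the graph obtained after the first step, with no larger order and with the same trace on $\beta$. For a kept component this follows from the equality of types. For a deleted one, some kept twin avoids the separator, so its neighborhood lies within one side. Hence one side has at most $q$ vertices of $\beta$. This side meets at most $k_0$ gadgets that meet the separator. Every other gadget in it has all its neighbors in $\beta$ among these $q$ vertices, so there are boundedly many of them.
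\end{subproof}

Outcome (a) of Lemma~\ref{lem:core} is excluded by assumption, so we get an anchored map of $\Gamma-o$ as in (b). For every gadget, add its neighbors other than $o$ to all bags containing one of its vertices. Gadgets are connected and of bounded size, so this is still a map with a bounded parameter. Then remove the gadget vertices from the bags. We get a map of $H[\beta\cup\{a\}]$ that satisfies (ii) and (iii) for $\beta$ and the components of $L-\beta$, where a deleted component uses the host vertex of a kept twin.

Let $S_u$ consist of $a$ and of the adhesion sets of the at most $\ell+1$ trunk edges at $u$. All vertices of $S_u$ are at a bounded distance from $a$ in $\Gamma-o$. For the edge to a child this holds because its territory is adjacent to $a$. For the edge to the parent, use that $(L\setminus L_u)\cup\{a\}$ is connected and meets $\beta$ in at most $k$ vertices. Moreover, $a$ lies in a bag close to the anchor. Extending the sets of the vertices of $S_u$ along short paths that avoid the anchor, we may assume that $S_u$ is contained in the bag of an outer vertex~$y_u$.

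Finally, let $D_i$ be the union of the sets $S_u$ over the at most $\ell$ trunk nodes of depth $i-1$. Each vertex occurs in an interval of these sets. Apply Lemma~\ref{lem:fans} to them, and add an anchor adjacent to all vertices of the outerplanar host. For each trunk node $u$ of depth $i-1$, join its host to this one at $y_u$ and $x_i$. A vertex lying in several trunk bags belongs to $S_u$ for each of them, so its set is connected and has bounded diameter. The components of $L-Z$ are the territories of the non-trunk children of trunk nodes, and (i)--(iii) follow.
\end{proof}

From now on, $G$ is a connected $\{J,P\}$-minor-free graph. We need partial maps of its branches.

\begin{definition}[Sketch]
A \emph{$\kappa$-sketch} of a branch $K$ of $G$ consists of a set $Z\subseteq K$, a $\kappa$-map of $G[Z]$ and a host vertex $\omega$ with the following properties.
\begin{enumerate}[label=\alph*),itemsep=0pt]
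\item Every component $C$ of $K-Z$, called a \emph{leftover}, is a branch of $G$, and $N_K(C)$ lies in the bag of a host vertex $x_C$.
\item Every vertex of $Z$ with a neighbor outside $K$ lies in a bag within distance $\kappa$ of $\omega$, and $x_C$ is within this distance whenever $C$ has a neighbor outside~$K$.
\end{enumerate}
The sketch \emph{covers} a set $R$ if $R\cap K\subseteq Z$.
\end{definition}

A $\kappa'$-sketch of a leftover $C$, with distinguished vertex $\omega_C$, can be \emph{substituted} into a $\kappa$-sketch of $K$. To do so, add the edge $x_C\omega_C$, and add $N_K(C)$ to all bags within distance $\kappa'$ of $\omega_C$ in the host for $C$. Doing this for any number of leftovers at once gives a $(\kappa+2\kappa'+2)$-sketch of~$K$.

\begin{definition}[Rank]
Fix $R\subseteq V(G)$. For a connected set $U$, let $x(U)\ge0$ if $U$ meets $R$, and $x(U)=-1$ otherwise. Let $x(U)\ge i+1$ if, for every $v\in U$, the set $U$ contains
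\begin{itemize}[itemsep=0pt]
\item a model of $X_n$ with $v$ in the model set of the head, and
\item for every port $p$, a connected set $U_p$ with $x(U_p)\ge i$ adjacent to the model set of $p$,
\end{itemize}
such that the sets $U_p$ are disjoint from each other and from the model. Define $y(U)$ in the same way from $Y_n$. The \emph{rank} of $U$ is $x(U)+y(U)$.
\end{definition}

Both $x$ and $y$ are monotone under inclusion of connected sets, since the model set of the head can be extended along a path. By induction, if $x(U)\ge i$, then $U$ contains a model of the tower of height $i$ over $X_n$ with a prescribed vertex in the head and with all tips meeting $R$. The same holds for $y$ and~$Y_n$.

\begin{lemma}\label{lem:rank}
For every $r$ there is $\kappa$, independent of $G$ and $R$, with the following property. If $K$ is a branch of $G$ of rank at most $r$, and every vertex of $R\cap K$ has a neighbor outside $K$, then $K$ has a $\kappa$-sketch covering~$R$.
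\end{lemma}
\begin{proof}
We use induction on $r$. If $K$ misses $R$, take $Z=\emptyset$ and a one-vertex host. Otherwise fix $v_0\in R\cap K$. Call a connected subset of $K$ \emph{heavy} if it has the same rank as $K$, and \emph{light} otherwise. A heavy set has the same values of $x$ and $y$ as $K$, and it is adjacent to $G-K$. Light branches of $G$ have sketches covering $R$ by induction.

\begin{claim}\label{clm:noY}
The set $K$ contains no model of $Y_{2n+2}$ in which every top model set is heavy.
\end{claim}
\begin{subproof}
Extend such a model to cover $K$. For $\rho\in\{0,n+1\}$, let $M_\rho$ be the set of grid vertices $(i,j)$ with $i\le2\rho+2n+1$ and $|j|\le\rho+n$, except for those with $i\le2\rho$ and $|j|\le\rho$. The two sets are disjoint. So, given $v\in K$, we can choose $\rho$ such that $v$ is not in a model set of~$M_\rho$.

The rest of $Y_{2n+2}$ is connected through its head, and we make it the new head. The rows $2\rho+1,\ldots,2\rho+2n+1$ of $M_\rho$, with the columns $|j|\le\rho$ merged into one, form the grid of $Y_n$. The new head is adjacent to the middles of its top and bottom rows. For $\rho<|j|\le\rho+n$, the rows $0,\ldots,2\rho$ of column $j$ form a heavy set adjacent to a port. Hence $y(K)\ge y(K)+1$, which is absurd.
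\end{subproof}

Call $L\subseteq K\setminus\{v_0\}$ \emph{proper} if it is a branch of $G[K]$. It is then a branch of $G$ as well. If we decompose a proper set $L$ from a start vertex adjacent to $K\setminus L$, then all territories are proper.

Given a heavy proper set $L_0$, we define a function $\tau=\tau_{L_0}$ on its connected subsets. Let $\tau(U)\ge0$ if $U$ is heavy and adjacent to $K\setminus L_0$, and $\tau(U)=-1$ otherwise. Let $\tau(U)\ge j+1$ if for every $v\in U$ there are disjoint connected sets $C,U_1,U_2\subseteq U$ such that $v\in C$, and $U_1,U_2$ are adjacent to $C$ and have $\tau\ge j$. This function is monotone, too.

\begin{claim}\label{clm:noX}
We have $\tau(L_0)\le n+1$.
\end{claim}
\begin{subproof}
Suppose not, and let $v\in K$. Then $L_0$ contains a model of the binary tree of height $n+2$ whose leaves are heavy and adjacent to $K\setminus L_0$. If $v\in L_0$, we may assume that $v$ lies in the model set of the root. The root, one of its two subtrees, and $K\setminus L_0$ form a connected set containing $v$; let it be the head. In the other subtree, merge one leaf of each pair of sibling leaves into their parent. This gives a model of $X_n$, and the unmerged leaves are heavy sets adjacent to its ports. Hence $x(K)\ge x(K)+1$, which is absurd.
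\end{subproof}

Choose $t$ such that $P$ is a minor of $K_{t,t}$, and let $\delta=k_0+t$ and $k=\delta k_0$. A \emph{task} is a pair $(L,L_0)$ of proper sets such that $L\subseteq L_0$ and $\tau_{L_0}(L)\ge0$. To \emph{process} it, decompose $L$ by Lemma~\ref{lem:dec} with parameter $k$ and a start vertex adjacent to $K\setminus L$. Let the trunk consist of the nodes whose territories have the same value of $\tau$ as~$L$.

\begin{claim}\label{clm:two}
This trunk has at most two leaves.
\end{claim}
\begin{subproof}
Otherwise there are three disjoint branches $L_1,L_2,L_3$ of $L$ with the same value of $\tau$ as $L$. Let $v\in L$, and follow a path from $v$ until it first meets one of them, say $L_1$. The component of $L-L_2-L_3$ containing $v$ and $L_1$ is adjacent to $L_2$, since $L-L_3$ is connected. Likewise it is adjacent to $L_3$. Hence $\tau(L)\ge\tau(L)+1$.
\end{subproof}

Contract $G-K$ to a vertex $o$ and $K\setminus L$ to a vertex $a$; they are adjacent thanks to $v_0$. Mark all heavy subsets of $L$. By Claims~\ref{clm:noY} and~\ref{clm:two}, Lemma~\ref{lem:trunk} applies with $\ell=2$. In the map it gives, replace $a$ by the set $N_K(L)$ in all bags. Each firm component $C$ of $L-Z$ gives a new task. This is $(C,L_0)$ if $\tau_{L_0}(C)\ge0$, and $(C,C)$ otherwise. Process the new task recursively, and join its host to the current one at $x_C$ and at its outer bag containing $N_K(C)$.

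We start with a host consisting of an anchor and one outer vertex with bag $\{v_0\}$. Every heavy component $L$ of $K-v_0$ gives a task $(L,L)$, whose host is joined at this vertex. The recursion ends because the sets $L$ shrink.

\begin{claim}
The result is a sketch of $K$ with a bounded parameter.
\end{claim}
\begin{subproof}
Follow a chain of nested tasks, and call a maximal run with the same $L_0$ an \emph{epoch}. The value of $\tau$ decreases strictly within an epoch, so by Claim~\ref{clm:noX} an epoch has at most $n+2$ tasks. The set $C$ that starts the next epoch is heavy and has $\tau_{L_0}(C)=-1$. Therefore it has no neighbor in $K\setminus L_0$.

Each task adds at most $k$ vertices to the neighborhood of the current set. It follows that $|N_K(L)|\le2k(n+2)$ for every task, so the bags are bounded. It also follows that a vertex belongs to $N_K(L)$ for at most $2(n+2)$ tasks of the chain, which directly follow the task that placed it. So its set is connected and has bounded diameter. All anchors have been identified, and the remaining conditions follow from (ii) and (iii) of Lemma~\ref{lem:trunk}.
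\end{subproof}

Every leftover of this sketch is light, or it is a heavy component $C$ which was not firm when some task $(L,L_0)$ was processed.

\begin{claim}
Every leftover $C$ of the second kind has a sketch covering $R$ with a bounded parameter.
\end{claim}
\begin{subproof}
Decompose $C$ by Lemma~\ref{lem:dec}, now with parameter $k_0$ and with a start vertex adjacent to $G-C$. Let the trunk consist of the nodes with heavy territories. The territories of its leaves are disjoint. Each has at most $k_0$ neighbors in $C$ and, as $C$ is not firm, more than $\delta$ neighbors in $L$. So each has more than $t$ neighbors in $N_L(C)$. Since $|N_L(C)|\le k$ and $G$ has no $K_{t,t}$ minor, the trunk has at most $t2^k$ leaves.

Contract $G-C$ to a vertex $a$, and attach a new leaf $o$ to $a$. This creates neither $J$ nor $P$ as a minor. Heavy territories are adjacent to $a$. Apply Lemma~\ref{lem:trunk} with $\delta=1$, $\ell=t2^k$ and no marked sets. The set of $a$ is close to the anchor, so removing $a$ from the bags gives a sketch of $C$. All its leftovers are light, and we substitute their sketches.
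\end{subproof}

Substituting the sketches of all leftovers into the sketch of $K$ finishes the proof.
\end{proof}

\begin{theorem}\label{thm:upper}
Every minor-closed class that contains none of $\ca N$, $\ca P$, $\ca X$, $\ca Y$ is mappable.
\end{theorem}
\begin{proof}
Choose $J$, $P$ and $n$ such that the class omits $J$, $P$, $\widehat X_n$ and $\widehat Y_n$. It suffices to map a connected graph $G$ of the class.

Let $K$ be a branch of $G$, and let $R$ be the set of its vertices with a neighbor outside $K$. Then $x(K)<n$ and $y(K)<n$, as otherwise $G-K$ would serve as the apex of $\widehat X_n$ or $\widehat Y_n$. By Lemma~\ref{lem:rank}, $K$ has a $\kappa$-sketch covering $R$, where $\kappa$ depends only on the class. Each leftover $C$ of this sketch has $N(C)\subseteq K$, and so all of $N(C)$ lies in one bag.

Start with a single bag $\{v\}$ for some $v\in V(G)$, and regard the components of $G-v$ as leftovers. As long as there is a leftover $K$, substitute such a sketch for it, adding $N(K)$ to the bags near its distinguished vertex. The host remains planar and the bags have size at most $2\kappa$. A vertex occurs only in the sketch that placed it and in the sketches of the immediate leftovers of that sketch. Its set therefore has diameter at most $3\kappa+2$.
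\end{proof}

\section{Excluding the obstructions in transductions}\label{sec:lower}

We now show that the minors of each of the four classes do not form a mappable class.

A \emph{$\lambda$-inflation} of $K_4$ or $K_5$ is obtained as follows. Replace the vertex $i\in\{1,2,\ldots\}$ by a $w_i\times w_i$ grid, where $w_i=\lambda^{i-1}$. In particular, vertex $1$ remains a single vertex. Assign the edges at $i$ to distinct sides of its grid. For $i<j$, join the two sides assigned to $ij$ by $w_i$ disjoint stars with $w_j/w_i$ leaves each, centered in grid $i$. For $K_4$, the vertices on the unused side of each grid are declared to be ports. An embedding of the complete graph in a surface gives an embedding of a suitable inflation in the same surface.

A map of a graph with ports is \emph{exposed} if it is anchored and every port lies in an outer bag.

\begin{lemma}\label{lem:infl}
For $\lambda=1000\kappa^2$, no $\lambda$-inflation of $K_5$ has a $\kappa$-map, and no $\lambda$-inflation of $K_4$ has an exposed $\kappa$-map.
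\end{lemma}
\begin{proof}
Suppose that an inflation of $K_5$ has a $\kappa$-map. Independently and uniformly at random, choose a vertex $c_i$ in each grid and, for each edge $ij$, one of the edges joining the grids $i$ and $j$. Connect $c_i$ to the end of this edge by a \emph{half-path} that runs first parallel and then perpendicular to the relevant side. A half-path in grid $i$ has at most $2w_i$ vertices, and it contains any given vertex with probability at most $2/w_i$.

Fix a center in every set $\eta(v)$. Represent each edge $uv$ by two host paths of length at most $\kappa$, in $\eta(u)$ and in $\eta(v)$, from the centers to a common vertex. In this way every edge $ij$ of $K_5$ becomes a walk in the host, consisting of two halves. The half belonging to grid $i$ has at most $4(\kappa+1)w_i$ vertices, and it contains any given host vertex with probability at most $2\kappa/w_i$.

The walks of two disjoint edges of $K_5$ are independent. So a half of one of them in grid $i$ meets a half of the other in grid $j>i$ with probability at most $8\kappa(\kappa+1)/\lambda$. There are $60$ such pairs of halves. With positive probability, therefore, disjoint edges of $K_5$ receive disjoint walks. But every continuous map of $K_5$ to the plane sends some two disjoint edges to intersecting sets~\cite{vK}, a contradiction.

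For an exposed map of an inflation of $K_4$, send the fifth vertex to the anchor. Route the edge $i5$ to a random port of grid $i$, then within the set of this port to an outer vertex, and then to the anchor. The anchor lies on no other walks, and the same estimate applies.
\end{proof}

\begin{lemma}\label{lem:Xpiece}
For every $\kappa$ there is $h$ such that $X_h$ has no exposed $\kappa$-map.
\end{lemma}
\begin{proof}
For every ordering of the leaves of the binary tree of height $2s$, some initial segment is joined to the remaining leaves by $s$ disjoint paths. This is clear for $s=1$. For the induction step, take three disjoint subtrees of height $2s$, with thresholds $i_1\le i_2\le i_3$. At the threshold $i_2$, add to the $s$ paths in the second subtree a path from an early leaf of the first subtree to a late leaf of the third.

Let $c=\kappa(4\kappa+1)$ and $h=2c+2$, and suppose that $X_h$ has an exposed $\kappa$-map. Choose an outer vertex $y_p\in\eta(p)$ for each port $p$, and order the ports as $p_1,p_2,\ldots$ by the rotation at the anchor. Each $y_p$ is joined to a fixed vertex in the set of the head by a path $Q_p$ of length at most $2\kappa$ that avoids the anchor.

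By planarity, $Q_{p_1}\cup Q_{p_i}$ together with the anchor meets every host path from $y_{p_j}$ to $y_{p_l}$ with $j\le i<l$. Hence the at most $c$ vertices in the bags on $Q_{p_1}\cup Q_{p_i}$ meet all tree paths between the first $i$ leaves and the other leaves. This holds for every $i$, contradicting the first paragraph.
\end{proof}

The \emph{$m$-fold towers} over a piece are defined as in Definition~\ref{def:towers}, except that $m$ smaller towers are attached to every port.

\begin{lemma}\label{lem:tower}
Let $B$ be a piece with no exposed $2\kappa$-map. There is $m$ such that, for every $i>\kappa$, the $m$-fold tower of height $i$ over $B$, with an added vertex $z$ adjacent to all tips, has no $\kappa$-map.
\end{lemma}
\begin{proof}
Let $b=(\kappa+1)(|V(B)|+2|E(B)|)$, $s=(\kappa+1)b$ and $m=\kappa(s+1)^\kappa+1$. Let $W_i$ be the $m$-fold tower of height~$i$.

\begin{claim}
In every $\kappa$-map of $W_i$, and for every host vertex $p$ with an empty bag, the set of some tip is at distance more than $i$ from~$p$.
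\end{claim}
\begin{subproof}
This is clear for $i=0$, so consider $W_{i+1}$ with its top piece $B$. Fix a center in $\eta(v)$ for each $v\in V(B)$. For a port $v$, take a breadth-first search tree of $\eta(v)$ from its center. Keep only its paths to $m$ vertices shared with the heads of the $m$ attached towers, one for each tower. The remaining tree has depth at most $\kappa$ and at least $m/\kappa$ vertices. So some vertex $y_v$ of it has more than $s$ children. They start disjoint \emph{routes} to distinct attached towers.

Let $Q$ be the union of the paths from the centers to the vertices $y_v$, and of two paths of length at most $\kappa$ representing each edge of $B$ as in Lemma~\ref{lem:infl}. Then $Q$ is connected, avoids $p$, has at most $b$ vertices, and hosts a $2\kappa$-map of $B$. If all $y_v$ were incident with the face of $Q$ containing $p$, an anchor in this face would make this map exposed. So some $y_v$ is not incident with this face.

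At most $b$ routes at $y_v$ meet $Q$, and at most $\kappa b$ attached towers have a vertex in a bag of $Q$. Hence, for one attached copy of $W_i$, both the route and all sets of the copy avoid $Q$. They lie in a face of $Q$ incident with $y_v$, and so $Q$ separates them from $p$. Keep only the component of the host minus $Q$ that contains them, together with $Q$ contracted to a vertex with an empty bag. By induction, the set of some tip is at distance more than $i$ from this vertex. It is therefore at distance more than $i+1$ from~$p$.
\end{subproof}

Suppose that the graph in the statement has a $\kappa$-map, and let $p\in\eta(z)$. The tower contains more than $\kappa$ disjoint copies of $W_\kappa$, and one of them has no vertex in the bag of $p$. By the claim, the set of one of its tips is at distance more than $\kappa$ from $p$. This is impossible, as this set meets~$\eta(z)$.
\end{proof}

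\begin{theorem}\label{thm:lower}
A minor-closed class that contains one of $\ca N$, $\ca P$, $\ca X$, $\ca Y$ is not mappable.
\end{theorem}
\begin{proof}
Fix $\kappa$. In each case we find a minor with no $\kappa$-map.

Since $K_5$ is projective-planar, so is a suitable inflation of it, and Lemma~\ref{lem:infl} settles $\ca P$. For $\ca N$, inflate a plane $K_4$ on the vertices $2,3,4,5$. Let the unused sides of the grids $2,3$ lie on the face $234$, and those of the grids $4,5$ on the face $345$. Put a new vertex into each of these two faces, adjacent to the unused sides on that face, and join the two new vertices by an edge. This graph is near-planar, and contracting the last edge gives an inflation of~$K_5$.

For $\ca X$ and $\ca Y$, it suffices to find a piece $B$ with no exposed $2\kappa$-map and with the following property. For every $m$ and all large $n$, the piece $X_n$, respectively $Y_n$, contains a model of $B$ in which the model set of each port contains $m$ ports. Indeed, extend this model to cover the big piece, and let the head of $B$ be the vertex whose model set contains the big head. Then the $m$-fold tower of height $n$ over $B$, with its apex, is a minor of $\widehat X_n$ or $\widehat Y_n$, and Lemma~\ref{lem:tower} applies.

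For $\ca X$, take $B=X_h$ from Lemma~\ref{lem:Xpiece} for $2\kappa$. The model is obtained by contracting the subtrees of $X_n$ rooted at depth~$h$.

For $\ca Y$, let $B$ be an inflation of a plane $K_4$ as in Lemma~\ref{lem:infl} for $2\kappa$. Let the ports of grid $2$ lie on the face $123$, and those of the grids $3,4$ on the face $134$. Split vertex $1$ into $a'$, keeping the edges to grid $3$, and $a''$, keeping the other edges. The two faces merge into one, which is incident with $a'$, $a''$ and all other ports. So the split graph can be drawn in a square with $a'$ in the middle of the top side, $a''$ in the middle of the bottom side, and the other ports on the top side. Thicken the vertices on the top side to segments, and approximate the drawing by a fine grid. For all large $n$ we get a model in the grid of $Y_n$ in which $a'$ contains $(0,0)$, $a''$ contains $(2n,0)$, and $a'$ and each of the other ports contain $m$ ports of $Y_n$. The head of $Y_n$ reconnects $a'$ with~$a''$.
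\end{proof}

We can now derive the main result.

\begin{theorem}\label{thm:main}
For a minor-closed class $\ca C$ that is closed under disjoint unions, the following are equivalent:
\begin{enumerate}[label=(\Alph*),itemsep=0pt]
\item $\ca C$ is transducible from planar graphs;
\item $\ca C$ is mappable;
\item $\ca C$ contains none of the classes $\ca N$, $\ca P$, $\ca X$, $\ca Y$.
\end{enumerate}
\end{theorem}
\begin{proof}
Theorem~\ref{thm:upper} shows that (C) implies (B), and Theorem~\ref{thm:trans} that (B) implies (A).

Suppose that (A) holds and that $\ca C$ contains one of the four classes. Let $\ca C'\subseteq\ca C$ be the closure of that class under minors and disjoint unions. Each component of a graph in $\ca C'$ is projective-planar or becomes planar after deleting a vertex, so $\ca C'$ excludes some $K_{t,t}$. Take $\kappa$ from Theorem~\ref{thm:trans} for $\ca C'$. Given $G\in\ca C'$, apply that theorem to $\kappa+1$ disjoint copies of $G$. One copy loses no vertex, so $G$ has a $\kappa$-map. This contradicts Theorem~\ref{thm:lower}.
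\end{proof}

\begin{corollary}\label{cor:decide}
Let $\ca H$ be a finite set of connected graphs. The $\ca H$-minor-free graphs are transducible from planar graphs if and only if, for each of $\ca N,\ca P,\ca X,\ca Y$, some graph of $\ca H$ is a minor of one of its members. This can be decided in time polynomial in the total size of~$\ca H$.
\end{corollary}
\begin{proof}
The first part restates Theorem~\ref{thm:main}. The minors of each of the four classes form a fixed minor-closed class, and membership in such a class can be tested in polynomial time~\cite{GM13,GM20}.
\end{proof}

\begin{corollary}\label{cor:k3t}
The $K_{3,t}$-minor-free graphs are transducible from planar graphs if and only if $t\le4$.
\end{corollary}
\begin{proof}
The graph $K_{3,5}$ is not projective-planar, while $K_{3,4}$ is. It remains to find $K_{3,4}$ in the other three classes. In a plane $K_{2,4}$, two opposite faces cover the four vertices of degree two. Adding a vertex to each of these faces, and an edge between the new vertices, gives a near-planar graph with a $K_{3,4}$ minor. The two faces also share a vertex. Splitting it as in the proof of Theorem~\ref{thm:lower} gives a model of $K_{2,4}$ in $Y_n$ in which the four vertices contain ports, and the apex of $\widehat Y_n$ completes it to $K_{3,4}$. Finally, $\widehat X_2$ has a $K_{3,4}$ minor formed by the apex, the head and the contracted inner tree of the top piece, and the four ports with their towers.
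\end{proof}

\section{Concluding Remarks}\label{sec:concl}

Condition (C) of Theorem~\ref{thm:main} is sufficient for transducibility of every minor-closed class. It is not necessary without closure under disjoint unions, because a transduction can add a bounded number of arbitrary vertices. For instance, $\ca N$, $\ca X$ and $\ca Y$ are themselves transducible from planar graphs. We have not settled this remaining case, and we expect the following answer.

\begin{conjecture}
A minor-closed class is transducible from planar graphs if and only if it contains none of the following five classes: the projective-planar graphs, the toroidal graphs, and the closures of $\ca N$, of $\ca X$ and of $\ca Y$ under disjoint unions.
\end{conjecture}

In view of Theorem~\ref{thm:upper}, sufficiency would follow from an Erd\H{o}s--P\'osa type statement: in a class omitting these five, a bounded number of vertices meets all models of some member of each of $\ca N$, $\ca X$ and $\ca Y$.

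Our proof gives no explicit bound on the parameter of the maps, since the size of the gadgets in Lemma~\ref{lem:trunk} comes from well-quasi-ordering. It would be interesting to find such a bound. A broader question is whether planar graphs are special in having a finite list.

\begin{question}
Is it true that for every proper minor-closed class $\ca D$ there are finitely many classes such that a minor-closed class is transducible from $\ca D$ if and only if it contains none of them?
\end{question}

\end{document}
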